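# Invertible Schrödinger operators over finite fields: treewidth two, a modular wheel, and planar universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_G(q)$ count the invertible matrices over $\mathbb F_q$ obtained by adding a diagonal matrix to the adjacency matrix of a graph $G$. Bacher computed $S_G$ for trees, cycles and complete graphs, and asked whether it is always a quasi-polynomial. We extend his tree formula to an expansion valid for all graphs. We prove that the answer to his question is yes up to treewidth two and no from treewidth three on: for the wheel with seven spokes, the count involves a cusp form of weight 3. Moreover, after inverting $q$ alone, planar subcubic graphs of arbitrarily large girth generate the point counts of all schemes of finite type over $\mathbb Z$. For every fixed $q$, computing $S_G(q)$ is #P-complete.

## 1. Introduction

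For a finite simple graph $G$ with adjacency matrix $A_G$ and a prime power $q$, put
$$S_G(q)=\#\{D\text{ diagonal over }\mathbb F_q:\ \det(A_G+D)\ne0\},\qquad S_\emptyset=1 .$$
We call the diagonal entry $d_v$ the *potential* at $v$.

### Previous results

Bacher [Ba] proved that a tree $T$ with $n$ vertices and characteristic polynomial $\chi_T$ satisfies
$$S_T(q)=(-\sqrt{-q})^n\chi_T\!\left(\sqrt{-q}+1/\sqrt{-q}\right)=\sum_{M\text{ matching}}q^{|M|}(q-1)^{n-2|M|}.\tag{1}$$
He also found closed formulas for all cycles and complete graphs. In particular,
$$S_{C_7}=q^7-q^6-q^4-q^2-1,\qquad S_{K_n}=\frac{(q-1)^{n+1}+(-1)^n}{q}+n(q-1)^{n-1}.\tag{2}$$
His paper ends with two questions.

* **Q1.** Is $S_G(q)$ always given by polynomials depending on $q$ modulo some integer $N_G$?
* **Q2.** Can $S_G(q)$ be computed efficiently?

To my knowledge, these are still the best results on $S_G$, and both questions have remained open.

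The closest other work concerns Kirchhoff hypersurfaces, in which the *edges* carry the variables. Belkale and Brosnan [BB] proved that their point counts generate those of all schemes once all the polynomials $q^n-q$, $n>1$, are inverted. Brown and Schnetz [BS] found a Kirchhoff hypersurface whose count satisfies a congruence involving the modular form of Theorem 3. These results motivated Theorems 3 and 4, but our proofs do not use them.

### New results

**Theorem 1 (expansion for all graphs).** There are functions $\kappa_H(q)$ such that every graph $G$ satisfies
$$S_G=\sum_{\pi}\prod_{B\in\pi}\kappa_{G[B]}.$$
Here $\pi$ runs over the partitions of $V(G)$ in which each part induces a vertex, an edge or a 2-connected graph. One has $\kappa_{K_1}=q-1$, $\kappa_{K_2}=q$, and
$$\kappa_{C_n}=S_{C_n}-q^n-(-1)^n,\qquad \sum_{n\ge2}\kappa_{K_n}\frac{z^n}{n!}=\log\Big(1+z+\frac{e^{-qz}-1}{q}\Big).$$

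For a tree this is (1). It also gives an explicit formula for every graph whose blocks are cycles or complete graphs.

**Theorem 2 (treewidth two).** Let $G$ have treewidth at most 2; for example, let $G$ be outerplanar or series-parallel. For every prime $p$ there is $P_{G,p}\in\mathbb Z[q]$ with $S_G(q)=P_{G,p}(q)$ for all powers $q$ of $p$. The polynomial $P_{G,p}$ is the same for all but finitely many $p$. In particular, Q1 has a positive answer for $G$.

The bound 2 is sharp. Let $W_7$ be the wheel formed by a 7-cycle and a hub adjacent to all its vertices. It is planar and has treewidth 3. Define integers $a_n$ by
$$\sum_{n\ge1}a_nz^n=z\prod_{n\ge1}(1-z^n)^3(1-z^{7n})^3 .$$

**Theorem 3 (a counterexample on eight vertices).** For all but finitely many primes $p$,
$$S_{W_7}(p)=p^8-p^7-p^5+p^4-9p^3+15p^2+6p+1+p^2a_p .$$
There is no finite set of polynomials such that, for every prime $p$, one of them takes the value $S_{W_7}(p)$ at $p$. Hence Q1 has a negative answer.

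The failure is as general as possible, even among planar graphs that are locally trees.

**Theorem 4 (planar universality).** Let $X$ be a scheme of finite type over $\mathbb Z$, and let $g\ge3$. There are integers $N\ge0$ and $c_1,\dots,c_k$, and planar graphs $G_1,\dots,G_k$ of maximum degree at most 3 and girth at least $g$, such that
$$q^N\,\#X(\mathbb F_q)=\sum_i c_i\,S_{G_i}(q)\qquad\text{for all prime powers }q.$$
In general the factor $q^N$ cannot be omitted, even if all graphs are allowed.

**Theorem 5 (complexity).** For every fixed prime power $q$, computing $G\mapsto S_G(q)$ is #P-complete under polynomial-time Turing reductions.

For $q=2$ the count is closely related to an interlace polynomial of [AH], and I claim no novelty for that case of Theorem 5.

Besides textbook facts and (2), the proofs use the known point count of one K3 surface (Section 5) and the hardness of counting matroid bases (Section 7). Both are stated where they are needed.

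## 2. Proof of Theorem 1

The starting point is that Bacher's rule for merging rooted trees does not need acyclicity.

Fix a vertex $v$ and write $\det(A_G+D)=\alpha d_v+\beta$, where $\alpha$ is the determinant on $G-v$. Let $B_G$ count the potentials on $G-v$ with $\alpha=0$ and $\beta\neq0$. Then
$$S_G=(q-1)S_{G-v}+qB_G.\tag{3}$$

Suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only $v$. Then $\alpha=\alpha_1\alpha_2$ and $\beta=\alpha_1\beta_2+\alpha_2\beta_1$. Hence $B_G=S_{G_1-v}B_{G_2}+B_{G_1}S_{G_2-v}$, and (3) gives
$$S_G+(q-1)S_{G-v}=S_{G_1}S_{G_2-v}+S_{G_1-v}S_{G_2}.\tag{4}$$

In the ring $\mathbb Q[z_u:u\in V(G)]/(z_u^2)$, put $F_G=\sum_{U}S_{G[U]}\,z^U$, where $z^U=\prod_{u\in U}z_u$. Define $\kappa$ by
$$\log F_G=\sum_{U\neq\emptyset}\kappa_{G[U]}\,z^U.$$
The coefficient of $z^U$ depends only on $G[U]$, so this is well defined. Exponentiating expresses $S_G$ as the sum of $\prod_B\kappa_{G[B]}$ over all partitions of $V(G)$.

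For a disjoint union, $F_G=F_{G_1}F_{G_2}$. At a cut vertex $v$, applying (4) to all induced subgraphs containing $v$ gives
$$F_G\cdot(1+(q-1)z_v)=F_{G_1}F_{G_2}.$$
In both cases, taking logarithms shows that $\kappa_G=0$. This proves the expansion.

The values $S_{K_1}=q-1$ and $S_{K_2}=q^2-q+1$ give $\kappa_{K_1}$ and $\kappa_{K_2}$. For $C_n$, the partitions with more than one part are the matchings. By the Lucas identity, their total weight is the sum of the $n$-th powers of the roots of $t^2=(q-1)t+q$, namely $q^n+(-1)^n$. Finally, (2) gives
$$\sum_{n\ge0}S_{K_n}\frac{z^n}{n!}=e^{(q-1)z}\Big(1+z+\frac{e^{-qz}-1}q\Big),$$
and the exponential formula gives $\kappa_{K_n}$. ∎

## 3. Networks

A *network* consists of a finite set $V$, a symmetric matrix $A\in\mathbb F_q^{V\times V}$, and a list of linear forms in $f\in\mathbb F_q^V$, called *constraints*. Let $K$ be the matrix whose rows are the constraints. The *count* of the network is the number of diagonal matrices $D$ for which
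$$\begin{pmatrix}A+D&K^T\\K&0\end{pmatrix}$$
is invertible. This matrix is invertible exactly when the constraints are linearly independent and the bilinear form $A+D$ is nondegenerate on $\ker K$. This gives three operations.

* **Absorption.** The count is unchanged if we add to $A$ a form that agrees on $\ker K$ with a diagonal form, since we can translate $D$. In particular, we may always take the diagonal of $A$ to be zero.
* **Substitution.** Suppose a constraint reads $f_v=\lambda f_u$ with $u\neq v$, or $f_v=0$. We may substitute it into $A$ and into the other constraints, and then remove it together with $v$. This gives a factor $q$, because $d_v$ is absorbed.
* **Elimination.** Suppose $v$ occurs in no constraint, and let $\ell=\sum_{u\neq v}A_{vu}f_u$. For each $d_v\ne0$, taking the Schur complement removes $v$ and subtracts $\ell\otimes\ell/d_v$ from $A$. For $d_v=0$, the row and column of $v$ become the constraint $\ell=0$.

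We describe networks by labelled loopless multigraphs. On an oriented edge $(u,v)$:

* the label $E_a$, for $a\in\mathbb F_q$, adds $a$ to $A_{uv}$ and $A_{vu}$;
* the label $R_\lambda$, for $\lambda\in\mathbb F_q^*$, adds the constraint $f_v=\lambda f_u$.

Reversing an edge inverts $\lambda$. A mark $Z_u$ on a vertex adds the constraint $f_u=0$. An ordinary graph has all labels $E_1$, and its count is $S_G$.

We extend the count multilinearly to formal linear combinations of labels, and put
$$E_\times=\sum_{a\neq0}E_a,\qquad R_\times=\sum_{\lambda\ne0}R_\lambda .$$
An identity between labelled pieces means that replacing one side by the other preserves the count in every network.

Write $\parallel$ for parallel composition on $(u,v)$. Write $\cdot$ for series composition through a vertex that meets no other edge or constraint.

**Lemma 6.** The parallel rules are
$$E_a\parallel E_b=E_{a+b},\qquad E_a\parallel R_\lambda=R_\lambda,\qquad R_\lambda\parallel R_\mu=\begin{cases}0&\lambda=\mu,\\ Z_uZ_v&\lambda\ne\mu.\end{cases}$$
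For $a,b\neq0$, the series rules are
$$E_a\cdot E_b=E_\times+R_{-a/b},\quad R_\lambda\cdot E_b=qE_{\lambda b},\quad E_a\cdot R_\mu=qE_{a/\mu},\quad R_\lambda\cdot R_\mu=qR_{\lambda\mu}.$$
An unmarked leaf attached to $u$ can be replaced by $(q-1)+Z_u$ if its edge is $E_a$ with $a\ne0$, and by the factor $q$ if its edge is $R_\lambda$. An unmarked isolated vertex gives the factor $q-1$.

*Proof.* The first parallel rule is the definition, and the second is absorption. In the third, the two constraints are either dependent or span the same space as $f_u$ and $f_v$.

The first series rule is elimination. As $d_v$ runs over $\mathbb F_q^*$, so does the new edge weight $-ab/d_v$, and $d_v=0$ gives $R_{-a/b}$. Elimination also treats an $E_a$-leaf and an isolated vertex. The remaining rules are substitution. ∎

Summing these rules over their parameters gives rules for $E_\times$ and $R_\times$:
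$$\begin{aligned}E_\times\parallel E_b&=E_\times+E_0-E_b,& E_\times\parallel E_\times&=(q-2)E_\times+(q-1)E_0,\\ R_\times\parallel R_\mu&=(q-2)Z_uZ_v,& R_\times\parallel R_\times&=(q-1)(q-2)Z_uZ_v .\end{aligned}\tag{5}$$
In every other rule, summing over a nonzero parameter acts on each term in one of two ways. If the subscript of the term depends on the parameter, it runs once through $\mathbb F_q^*$ and becomes $\times$. Otherwise the term is multiplied by $q-1$. For example,
$$E_\times\cdot E_1=(q-1)E_\times+R_\times,\qquad R_\times\cdot E_1=qE_\times.\tag{6}$$

## 4. Proof of Theorem 2

Fix $p$. Consider marked loopless multigraphs of treewidth at most 2 with labels among
$$E_a\ (a\in\mathbb F_p),\qquad R_\lambda\ (\lambda\in\mathbb F_p^*),\qquad E_\times,\qquad R_\times.$$
We claim that, for powers $q$ of $p$, the count of each is given by a polynomial in $\mathbb Z[q]$. We use induction on the number of vertices plus edges. The empty network has count 1. Otherwise, apply the first applicable step below.

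1. If an edge is labelled $E_0$, delete it.
2. If a vertex carries two marks, the count is 0.
3. If a vertex $u$ carries one mark, remove it by substitution. The $E$-edges at $u$ disappear, and each $R$-edge at $u$ becomes a mark on its other end. We gain a factor $q$, and a factor $q-1$ for each $\times$-label at $u$.
4. If two edges are parallel, apply a parallel rule.
5. Otherwise the graph is simple and unmarked. Having treewidth at most 2, it has a vertex of degree at most 2. Apply the isolated-vertex, leaf or series rule there.

Each step gives a $\mathbb Z[q]$-linear combination of networks with labels of the allowed kinds, and their underlying multigraphs are proper minors of the original. Treewidth does not increase under taking minors, so the claim follows. This gives $P_{G,p}$.

Now run the same finite procedure on $G$ formally, with subscripts in $\mathbb Q$. It produces a polynomial $P_G$. The procedure uses only field operations on subscripts and tests of the form $a=0$ or $\lambda=\mu$.

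Only finitely many nonzero rationals occur as subscripts or as differences of subscripts. If $p$ divides none of their numerators or denominators, every step reduces modulo $p$ to a valid step. Hence $P_{G,p}=P_G$ for such $p$. For Q1, take $N_G$ to be the product of the remaining primes. ∎

## 5. Proof of Theorem 3

For $t\in\mathbb F_q\setminus\{0,1\}$, let $\mathcal E_t$ be the projective cubic, possibly singular, with equation
$$Y^2+(1+t-t^2)XY+(t^2-t^3)Y=X^3+(t^2-t^3)X^2 .\tag{7}$$
Put $T(q)=\sum_{t\ne0,1}\#\mathcal E_t(\mathbb F_q)$. We first prove that, for every prime power $q$,
$$S_{W_7}(q)=q^8-q^7-q^5-8q^3+14q^2+6q+1+q^2\,T(q).\tag{8}$$

### Step 1: removing the hub

Let $M=A_{C_7}+D$, with rows indexed by $\mathbb Z/7$, and let $e$ be the all-ones vector. The determinant on the wheel is $d_{\rm hub}\det M-e^T\operatorname{adj}(M)\,e$. A kernel vector of $M$ satisfies
$$f_{i-1}+d_if_i+f_{i+1}=0,\tag{9}$$
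so $M$ has corank at most 2.

Let $N_j$ count the $D$ for which $M$ has corank $j$. Let $N_j^0$ count those for which, in addition, $\ker M\perp e$. In corank 1, $\operatorname{adj}M$ is a nonzero multiple of $ff^T$, where $f$ spans the kernel. In corank 2 it vanishes. Hence
$$S_{W_7}=(q-1)S_{C_7}+q(N_1-N_1^0).$$

Let $H$ count the pairs $(D,f)$ with $Mf=0$ and $\sum f_i=1$. Then $H=(N_1-N_1^0)+q(N_2-N_2^0)$, so
$$S_{W_7}=(q-1)S_{C_7}+qH-q^2N_2+q^2N_2^0.\tag{10}$$

A vector $f\ne0$ satisfies (9) for some $D$ exactly when $f_{i+1}=-f_{i-1}\neq0$ at each zero $i$ of $f$. If $f$ has $z$ zeros, there are then $q^z$ choices of $D$. These relations link the nonzero entries into chains with alternating signs:

| zeros of $f$ | number of zero sets | chain sizes |
|---|---|---|
| none | 1 | 1,1,1,1,1,1,1 |
| one | 7 | 2,1,1,1,1 |
| two, at distance 2 | 7 | 3,1,1 |
| two, at distance 3 | 7 | 2,2,1 |
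| three | 7 | 4 |

Put $s=q-1$. Counting all pairs $(D,f)$ with $Mf=0$ and $f\ne0$ gives
$$(q-1)N_1+(q^2-1)N_2=s^7+7qs^5+14q^2s^3+7q^3s=q^7-1 .$$
By (2), $N_1+N_2=q^6+q^4+q^2+1$. Therefore $N_2=q^4+q^2+1$.

A chain of even size contributes 0 to $\sum f_i$, and a chain of odd size contributes an arbitrary nonzero element. The number of $k$-tuples of nonzero elements with sum 1 is $h_k=(s^k-(-1)^k)/q$. Thus
$$H=h_7+7(qsh_4+q^2h_3+q^2s^2h_1)=q^6-7q^2+7q+7 .$$
Substituting these values in (10) shows that (8) is equivalent to
$$N_2^0=7+T(q).\tag{11}$$

### Step 2: equations for $N_2^0$

The kernel of $M$ has dimension 2 exactly when (9) has a solution in vectors $v_i\in\mathbb F_q^2$ with $v_0=(1,0)$ and $v_1=(0,1)$. Put
$$(x,a,b,a',b')=-(d_0,d_1,d_2,d_{-1},d_{-2}).$$
The equations (9) for $|i|\le2$ give
$$v_2=(-1,a),\qquad v_3=(-b,\,ab-1),\qquad v_{-1}=(x,-1),$$
$$v_{-2}=(a'x-1,\,-a'),\qquad v_{-3}=\big(x(a'b'-1)-b',\ 1-a'b'\big).$$
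We have $\det(v_i,v_{i+1})=1$ for $-3\le i\le2$. So the equations for $i=\pm3$ can be satisfied exactly when $\det(v_3,v_{-3})=1$, and they then determine $d_{\pm3}$. The kernel is orthogonal to $e$ exactly when $\sum v_i=0$.

Write $\sigma=1+b+b'$ and $\pi=bb'$. Then $N_2^0$ counts the solutions of
$$a(1+b)=a'(1+b')=:m,\qquad xm=\sigma,\tag{12}$$
$$b(a'b'-1)+b'(ab-1)-x(ab-1)(a'b'-1)=1.\tag{13}$$

### Step 3: counting the solutions

*Case $m=0$.* Here $b+b'=-1$. If $b\ne0,-1$, then $a=a'=0$, and (13) gives $x=0$. If $b=-1$, then $b'=a'=0$, and (13) reads $x(a+1)=0$. The case $b'=-1$ is symmetric. The total is
$$(q-2)+2(2q-1)=5q-4.$$

*Case $m\neq0$.* Here $(1+b)(1+b')=\sigma+\pi\ne0$. Substitute $a=m/(1+b)$ and $a'=m/(1+b')$ in (13), clear denominators, and use $xm=\sigma$. The result is
$$m\pi+\sigma(\pi-1)-x(\sigma+\pi)=0.$$
If $x=0$, then $\sigma=\pi=0$, which is impossible. So $m=\sigma/x$, and the equation becomes
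$$\sigma(1+x)(\pi-x)=x^2\pi,\qquad x\ne0,\quad b,b'\ne-1.\tag{14}$$
Conversely, (14) forces $\sigma\neq0$, since otherwise $\sigma=\pi=0$. Each solution of (14) therefore gives exactly one solution of (12) and (13) with $m\ne0$.

For $x=-1$, equation (14) says $bb'=0$. This gives $2q-3$ solutions.

Now let $x\ne0,-1$, and put $k=x^2/(1+x)$. The equation defines the affine curve $\sigma(\pi-x)=k\pi$ in the $(b,b')$-plane. On this curve $\xi=x-\pi$ is nonzero. The elements $y=b\xi$ and $y'=b'\xi$ satisfy
$$y+y'=-(1-k)\xi-kx,\qquad yy'=\xi^2(x-\xi).$$
Hence $(b,b')\mapsto(\xi,y)$ is a bijection onto the affine points with $\xi\neq0$ of
$$y^2+(1-k)\xi y+kxy=\xi^3-x\xi^2 .$$
The inverse takes $b=y/\xi$ and $b'=y'/\xi$, where $y'$ is the other root of this quadratic in $y$.

Put $t=1+1/x$, which runs over $\mathbb F_q\setminus\{0,1\}$. Then $1/k=t^2-t$ and $x/k^2=t^3-t^2$. So the substitution $\xi=k^2X$, $y=-k^3Y$ turns the cubic into (7).

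To count solutions of (14), we remove seven points from $\mathcal E_t(\mathbb F_q)$:

* the point at infinity;
* the two points with $\xi=0$;
* the four points with $\{b,b'\}=\{-1,0\}$ or $\{b,b'\}=\{-1,\,-x/(1+x)\}$.

Altogether,
$$N_2^0=(5q-4)+(2q-3)+T(q)-7(q-2)=7+T(q).$$
This proves (11), and hence (8).

### Step 4: the modular form

Equation (7) is Tate's model of the universal elliptic curve for $\Gamma_1(7)$. We use the following known facts; see [HV, §§3–4] and [Sc, §§4, 5, 7].

* Its smooth minimal model $\mathcal Y$ is a K3 surface. The reducible fibres are three split fibres of type $I_7$, at $t=0,1,\infty$.
* For all but finitely many primes, $\#\mathcal Y(\mathbb F_p)=p^2+20p+1+a_p$.
* If $p$ splits in $\mathbb Q(\sqrt{-7})$, then $p=u^2+7v^2$ with $u,v\in\frac12\mathbb Z$, and $a_p=2(u^2-7v^2)$.

Each split $I_7$ fibre has $7p$ points. Thus $T(p)=p^2-p+1+a_p$ for almost all $p$, and (8) gives the formula in Theorem 3.

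Suppose that a polynomial agrees with $S_{W_7}$ on an infinite set $\mathcal P$ of split primes where this formula holds. By interpolation it has rational coefficients. So on $\mathcal P$ we have
$$a_p=Q(p)+(\gamma p+\delta)/p^2,\qquad Q\in\mathbb Q[z].$$
The numbers $a_p-Q(p)$ have bounded denominators and tend to 0, so $\gamma=\delta=0$. Since $|a_p|\le2p$, we get $a_p=\alpha p+\beta$ on $\mathcal P$. Hence
$$4u^2=(2+\alpha)p+\beta,\qquad 28v^2=(2-\alpha)p-\beta .$$

At least one of $2\pm\alpha$ is nonzero, so $p$ is determined by $u$ or by $v$. Therefore $\mathcal P$ has $O(\sqrt L)$ elements below $L$. The number of split primes below $L$ is asymptotic to $L/(2\log L)$, so finitely many polynomials cannot account for all of them. ∎

## 6. Proof of Theorem 4

Let $\Lambda=\mathbb Z[q,q^{-1}]$. All linear combinations in this section have coefficients in $\Lambda$ and are valid for all prime powers $q$ at once.

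A *rank-one pencil* is a square matrix
$$M(x)=B+\sum_{i=1}^m x_i\,a_ib_i^T,$$
where $B$ is an integer matrix and $a_i,b_i$ are integer vectors, possibly zero. Its count is $\#\{x\in\mathbb F_q^m:\det M(x)\ne0\}$.

We pass from schemes to pencils, from pencils to planar linear systems, and from these to graphs.

**Lemma 7.** The function $\#X(\mathbb F_q)$ lies in the $\Lambda$-span $\mathcal R$ of the counts of rank-one pencils.

*Proof.* For an $n\times n$ matrix $M$ over $\mathbb F_q$ and $z\in\mathbb F_q$, let $\beta(M,z)$ count the pairs of a row $r$ and a column $c$ with
$$\det\begin{pmatrix}M&c\\ r&z\end{pmatrix}=z\det M-r\operatorname{adj}(M)\,c\neq0 .$$
If $M$ is singular, $\beta(M,z)$ does not depend on $z$. If $M$ is invertible, the equation $rM^{-1}c=z$ has $q^{2n-1}-q^{n-1}$ solutions for $z\ne0$, and $q^n$ more for $z=0$. Therefore
$$\beta(M,1)-\beta(M,z)=q^n\cdot\mathbf 1[\det M\ne0\text{ and }z=0].\tag{15}$$

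Let $M(x)$ be a rank-one pencil, and let $z(x)=\gamma_0+\sum\gamma_ix_i$ have integer coefficients. In the bordered matrix with corner $z(x)$, make the bijective substitution
$$c\mapsto c+\sum\gamma_ix_ia_i,\qquad r\mapsto r+\sum x_ib_i^T.$$
The coefficient of $x_i$ becomes $\binom{a_i}{1}\,(b_i^T\ \ \gamma_i)$. So the bordered matrix is now a rank-one pencil in $(x,r,c)$. The bordered matrix with corner 1 is a rank-one pencil too.

We claim that for all integral affine forms $z_1,\dots,z_k$,
$$\#\{x:\ \det M(x)\neq0,\ z_1(x)=\dots=z_k(x)=0\}\in\mathcal R .$$
Indeed, sum (15) with $z=z_k(x)$ over the $x$ satisfying the first $k-1$ equations. This expresses the count as $q^{-n}$ times a difference of two counts of the same kind with $k-1$ equations. The claim follows by induction on $k$.

Let $L(y)$ be any square matrix whose entries are integral affine forms. Apply the claim to the generic matrix $(x_{ij})$, viewed as a pencil in $(x,y)$, with the equations $x_{ij}=L_{ij}(y)$. We obtain $\#\{y:\det L(y)\neq0\}\in\mathcal R$.

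Finally, $X$ is a finite disjoint union of affine locally closed subschemes, so we may assume it is affine. After adding variables for monomials, each defining polynomial is either an affine form or
$$y_iy_j-y_l=\det\begin{pmatrix}y_i&y_l\\1&y_j\end{pmatrix}.$$
By inclusion–exclusion, $\#X$ is a signed sum of the numbers of points at which a product of such polynomials is nonzero. Each product is $\det L(y)$ for a block-diagonal $L$. ∎

Call a linear equation *elementary* if it has one of the forms
$$r=0,\qquad s=\pm r,\qquad s=x_ir,\qquad r+s+t=0,$$
with distinct unknowns $r,s,t$. The *incidence graph* of a system joins each equation to the unknowns occurring in it.

**Lemma 8.** For every rank-one pencil $M(x)$ there is a square system $K(x)$ of elementary equations with the following properties:

* each $x_i$ occurs exactly once;
* the incidence graph is planar;
* $\ker K(x)\cong\ker M(x)$ for every $x$ over every field.

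*Proof.* Start with unknowns $f_1,\dots,f_n$, where $n$ is the size of $M$. Repeatedly add one new unknown together with one elementary equation that expresses it in terms of earlier ones. In this way we can form any integer linear combination of existing unknowns.

Form $r_i=b_i^Tf$, then $s_i=x_ir_i$, and then the $n$ coordinates of $Bf+\sum s_ia_i=M(x)f$. Add $n$ equations setting these coordinates to zero. The resulting system is square and has the required kernel.

Draw its incidence graph in general position. We remove the crossings one at a time by the standard crossover made of three additions (compare [Mc]).

Suppose the edge from an unknown $s$ to an equation $e$ crosses the edge from an unknown $t$ to an equation $e'$. Add five unknowns $s_0,t_0,r,s_1,t_1$ and five equations
$$s_0=s,\quad t_0=t,\quad s_0+t_0+r=0,\quad t_0+r+s_1=0,\quad s_0+r+t_1=0 .$$
These determine the new unknowns and force $s_1=s$ and $t_1=t$. Replace $s$ by $s_1$ in $e$, and $t$ by $t_1$ in $e'$. The system stays square, and its kernel is unchanged up to isomorphism.

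Place $r$ at the crossing and $s_0,t_0,s_1,t_1$ on the four arms, in this cyclic order. Put the first two equations on the arms leading to $s$ and $t$. Put the other three in the quadrants $(s_0,t_0)$, $(t_0,s_1)$ and $(t_1,s_0)$. The new drawing has one crossing fewer. ∎

**Lemma 9.** The count of a rank-one pencil is a $\Lambda$-linear combination of counts of planar loopless multigraphs with all labels $E_1$.

*Proof.* Let $K(x)$ be as in Lemma 8, with $\nu$ unknowns. The network with $A=0$ and constraints $K(x)$ has count $q^\nu\cdot\mathbf 1[\det M(x)\ne0]$. Summing over $x_i$ turns the constraint $s=x_ir$ into $Z_s+R_\times$.

Write $Z_{uvw}$ for the constraint $f_u+f_v+f_w=0$. Call a piece *realizable* if it equals a $\Lambda$-linear combination of loopless multigraphs with labels $E_1$, each drawn in a disc with its terminals on the boundary. Series and parallel compositions of realizable two-terminal pieces are realizable.

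Since the incidence graph is planar, it suffices to realize $Z_u$, $R_{\pm1}$, $R_\times$ and $Z_{uvw}$.

A leaf at $u$ equals $(q-1)+Z_u$, so $Z_u$ is realizable.

Put $L=E_1\cdot E_1=E_\times+R_{-1}$. By Lemma 6 and (5),
$$L\parallel L=(q-2)E_\times+(q-1)E_0+2(q-1)R_{-1}.$$
The label $E_0$ means no edge. Using (6), we now realize in turn
$$R_{-1}=q^{-1}\big(L\parallel L-(q-2)L-(q-1)E_0\big),\qquad R_1=q^{-1}R_{-1}\cdot R_{-1},$$
$$E_\times=L-R_{-1},\qquad R_\times=E_\times\cdot E_1-(q-1)E_\times .$$

For the three-term constraint, let $\Delta$ be the triangle on $u,v,w$ with each side labelled $E_0+E_\times=\sum_{a\in\mathbb F_q}E_a$. Let $\Delta'$ be $\Delta$ with a new central vertex joined to $u,v,w$ by edges $E_1$. Both pieces are realizable.

Eliminate the centre of $\Delta'$. Each nonzero potential only translates the three side weights, and so gives $\Delta$. The zero potential gives $\Delta$ together with the constraint $Z_{uvw}$. For vectors $f,f'$ satisfying this constraint,
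$$f_uf'_v+f_vf'_u=f_wf'_w-f_uf'_u-f_vf'_v ,$$
and likewise for the other two sides. So all three side weights are absorbed. Thus
$$\Delta'=(q-1)\Delta+q^3Z_{uvw},$$
and $Z_{uvw}$ is realizable. ∎

**Lemma 10.** The count of a planar loopless multigraph with labels $E_1$ is a $\Lambda$-linear combination of functions $S_G$, with $G$ planar, of maximum degree at most 3 and of girth at least $g$.

*Proof.* Consider the free $\Lambda$-module on the six symbols $R_{\pm1},R_\times,E_{\pm1},E_\times$. Series composition with $E_1$ is described by the endomorphism
$$\tau:\quad R_{\pm1}\mapsto qE_{\pm1},\quad R_\times\mapsto qE_\times,\quad E_{\pm1}\mapsto E_\times+R_{\mp1},\quad E_\times\mapsto(q-1)E_\times+R_\times .$$
It is surjective, so its determinant is a unit of $\Lambda$. By the Cayley–Hamilton theorem, $\tau^{-1}\in\Lambda[\tau]$.

Put $L_0=q^{-1}R_1$ and $L_k=\tau^kL_0$. By substitution, the label $L_0$ contracts its edge. For $k\geq1$, $L_k$ is the path with $k$ edges. Since $\mathrm{id}=\tau^g(\tau^{-1})^g$, both $L_0$ and $L_1=E_1$ are $\Lambda$-linear combinations of paths $L_k$ with $k\ge g$.

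Replace each vertex of the plane multigraph by a path of $L_0$-edges. Attach the original edges to distinct vertices of this path, in their cyclic order. This preserves planarity and the count, and makes all degrees at most 3. Now replace every edge by a combination of paths of length at least $g$. All resulting graphs are simple and have the required properties. ∎

*Proof of Theorem 4.* Lemmas 7, 9 and 10 express $\#X$ as a $\Lambda$-linear combination of suitable functions $S_G$. Multiply by a power of $q$ to make the coefficients polynomials. Then use $qS_G=S_{G\sqcup K_1}+S_G$ repeatedly to make them integers.

For the last assertion, (3) gives $S_G(q)\equiv(-1)^{|V(G)|}\pmod q$. So every integer combination of the $S_G$ is congruent modulo $q$ to a constant. The number of roots of $y^2+1$ is not, since it equals each of 0 and 2 for infinitely many primes. ∎

## 7. Proof of Theorem 5

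Membership in #P is clear. Let $p$ be the characteristic of $\mathbb F_q$. We use the following theorem, announced by Vertigan and proved in [KN, Appendix A]:

> For every fixed finite field $\mathbb F$, counting the bases of the column matroid of a given matrix over $\mathbb F$ is #P-complete.

We apply it with $\mathbb F=\mathbb F_p$. The reduction uses the standard method of interpolation twice.

### Step 1: forcing potentials to vanish

For $P\subseteq V(G)$ with $|P|=m$, let $S_{G,P}$ count the invertible operators whose potential vanishes on $P$. We reduce the computation of $S_{G,P}$ to that of $S$.

For even $k$, let $G_k$ be obtained by replacing every $v\in P$ by $k$ pairwise nonadjacent twins. Put $y=(q-1)^k$ and $h=(y-1)/q$. Consider the potentials $d_1,\dots,d_k$ on the twins of one vertex $v$.

* If two of them vanish, the matrix has two equal rows.
* Exactly one vanishes in $ky/(q-1)$ ways. Row and column operations then split off the other twins, leaving $v$ with potential 0.
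* If none vanishes, put $\rho=\sum1/d_i$. By Schur complementation, the twins are equivalent to the single vertex $v$ with potential $1/\rho$ if $\rho\ne0$, and to the deletion of $v$ if $\rho=0$. Each nonzero $\rho$ occurs $h$ times, and $\rho=0$ occurs $h+1$ times.

Apply this to each $v\in P$ in turn. We get $S_{G_k}=\Phi(k,y)$, where $\Phi$ is a rational polynomial of degree at most $m$ in each variable. Its coefficient of $k^m$ is $(y/(q-1))^mS_{G,P}$.

If $q=2$, then $y=1$, and polynomial interpolation in $k$ gives $S_{G,P}$.

If $q>2$, the sequences $l\mapsto(2l)^i(q-1)^{2jl}$, for $0\le i,j\le m$, form a basis of the solutions of a linear recurrence of order $(m+1)^2$ with nonzero characteristic roots. So the values at $k=2,4,\dots,2(m+1)^2$ determine $\Phi$.

In both cases the linear system to be solved has polynomial bit size.

### Step 2: counting bases

Let $U$ be an $r\times n$ matrix over $\mathbb F_p$. We may assume it has rank $r$. View its entries as integers in $\{0,\dots,p-1\}$.

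Take a vertex for each row and for each column. Join row $i$ to column $j$ by $U_{ij}$ internally disjoint paths of length 3. Let $P$ consist of the row vertices and all interior vertices of these paths. Attach $k$ leaves to every column vertex, and call the resulting graph $G^{(k)}$.

The two interior vertices of each path form a block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Taking Schur complements of these blocks leaves the entry $-U_{ij}$ between row $i$ and column $j$, and does not change the diagonal.

Now consider the leaves at one column vertex. If their potentials are all nonzero, they only translate its potential, and they give a factor $(q-1)^k$. If exactly one is zero, the column vertex is deleted, with a factor $kq(q-1)^{k-1}$. Otherwise the matrix is singular. Hence
$$\frac{S_{G^{(k)},P}}{(q-1)^{kn}}=\sum_{J\subseteq\{1,\dots,n\}}\Big(\frac{kq}{q-1}\Big)^{n-|J|}\ \#\left\{D:\ \det\begin{pmatrix}0&-U_J\\-U_J^T&D\end{pmatrix}\ne0\right\},$$
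where $U_J$ consists of the columns in $J$, and $D$ is diagonal of size $|J|$.

For $|J|=r$ the determinant is $\pm(\det U_J)^2$. So the coefficient of $k^{n-r}$ is $q^n(q-1)^{r-n}$ times the number of bases. Interpolation in $k$ recovers this number in polynomial time. ∎
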